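# Substring Compression in Optimal Query Time

Claude

*Autonomous unpublished manuscript*

## Abstract

We study *substring compression*, introduced by Cormode and Muthukrishnan in 2005. A text $T$ of length $n$ is preprocessed, and each query concerns the LZ77 parsing of a substring $T[l,r]$. The parsings of the suffixes of $T$ can contain $\Theta(n^2)$ phrases in total. We show that a single balanced grammar of size $O(n\log^2 n)$, the *Suffix Parse Grammar*, generates all of them, whether or not a phrase may overlap its source. Our results include:

- The first data structure of near-linear size that returns the **exact LZ77 size of any substring** in polylogarithmic time. Queries take $O(\log n/\log\log n)$ time after $O(n\log^{2+\epsilon}n)$ preprocessing, and this query time is optimal in $\tilde O(n)$ space. Earlier exact structures generate the phrases one by one, which takes nearly linear time in the worst case.
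- The first near-linear algorithms for the most and least compressible substrings of a given length and for the most compressible rotation. The previous worst-case bound was $\tilde O(n\sqrt n)$. We also maintain the LZ77 size of a sliding window in $\tilde O(1)$ amortized time, down from $\tilde O(\sqrt n)$.

In addition, we separate LZ77 from other standard measures. Under the Set Disjointness conjecture, no comparable structure exists for LZ78, for the number of Burrows–Wheeler runs, or for the substring complexity $\delta$.

## 1 Introduction

The LZ77 algorithm [20] cuts a string greedily into *phrases*, each of which is a new letter or a copy of earlier text. It underlies many common file formats, and its number of phrases is a standard measure of the information in a string.

In the *internal* setting, a text $T$ is given in advance and queries refer to its substrings by their endpoints [15]. One of the early problems of this kind is substring compression. Cormode and Muthukrishnan [9] asked for the compressed form or the compressed size of a query substring, and for the substrings of extreme compressibility. They were motivated by sequence analysis, where the compressibility of a region can say more than that of the whole sequence. We consider three queries:

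- $\mathrm{Size}(l,r)$: Return the number $z$ of phrases in the LZ77 parsing of $T[l,r]$.
- $\mathrm{Select}(l,r,t)$: Return the $t$-th phrase of this parsing.
- $\mathrm{Report}(l,r)$: Return the entire parsing.

Cormode and Muthukrishnan answer Report in $O(z\log n\log\log n)$ time. Keller et al. [14] and Kociumaka et al. [15] improved and extended this result, reaching $O(z\log\log n)$ time in near-linear space. Output-sensitive structures are also known for the Burrows–Wheeler transform (BWT) [2] and for LZ78 [16].

The output of Size is a single number, but to our knowledge all exact structures of near-linear size obtain it by running Report. The faster method of [9] gives only an $O(\log n\log^* n)$-approximation. A similar gap between reporting and counting existed in internal dictionary matching [7], and Chen et al. [8] closed it. Their count is a sum of contributions that can be updated separately. The LZ77 size behaves differently, since changing one phrase may move every later phrase boundary.

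The closest work on exact sizes is by Bannai, Charalampopoulos and Radoszewski [3]. They maintain the size under appending a letter and deleting the first letter in $\tilde O(\sqrt n)$ amortized time, and so find the most compressible rotation in $\tilde O(n\sqrt n)$ time. Under arbitrary edits, the update time is $\tilde O(n^{2/3})$, and the exponent is optimal under the Strong Exponential Time Hypothesis [6]. We show that substrings and sliding windows need only polylogarithmic time.

### 1.1 Our Results

Table 1 summarizes the bounds. They are deterministic and hold for four variants of LZ77: with or without overlaps, and with or without a trailing letter in each phrase. Throughout, $\epsilon>0$ is any constant and $\tilde O$ hides polylogarithmic factors.

**Table 1.** Algorithmic results. The first three rows give query times after $\tilde O(n)$ preprocessing.

| Problem | Our result | Section | Previous result |
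|---|---|---|---|
| Size | $O(\log n/\log\log n)$ | 3.4 | $\tilde O(z)$ [9, 14, 15] |
| Select | $O(\log n/\log\log n)$ | A.1 | $\tilde O(t)$ [9, 14, 15] |
| Report | $O(1+z)$ | A.1 | $O(z\log\log n)$ [14, 15] |
| Most or least compressible substring of length $\ell$ | $O(n\log^{2+\epsilon}n)$ | A.2 | $\tilde O(n\sqrt\ell)$, via [3] |
| Most compressible rotation | $O(n\log^{2+\epsilon}n)$ | A.2 | $\tilde O(n\sqrt n)$ [3] |
| Sliding window, amortized update | $O(\log^5 n)$ | A.3 | $\tilde O(\sqrt n)$ [3] |

We build on two earlier ideas. The first is to view a parsing as a path in a dynamic tree, as in [3, 6]. The second is the $O(n\log n)$ bound on consecutive occurrences that cannot be extended to the right. It appears as the number of events in [8] and as the number of right closed repeats in Kosolobov [17], who uses it to report substring parsings.

For LZ77 with overlaps, that bound implies that the tree changes only $O(n\log n)$ times as $l$ sweeps the text. Without overlaps it can change $\Theta(n^2)$ times. We therefore insert an edge only when a parsing uses it, and prove by a periodicity argument that only $O(n\log n)$ edges are ever used. Recording the history of the tree then gives the grammar.

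#### 1.1.1 Counting Phrases

**Theorem 1 (Size).** *$\mathrm{Size}(l,r)$ can be answered in $O(\log n/\log\log n)$ time after $O(n\log^{2+\epsilon}n)$ preprocessing time and space. It can also be answered in $O(\log n)$ time using $O(n\log^2 n)$ space and $O(n\log^2 n\log\log n)$ preprocessing time.*

The first query bound cannot be improved in near-linear space. We do not claim that the space bounds are optimal.

**Theorem 2 (Lower bound).** *In the cell-probe model with $O(\log n)$-bit cells, every structure of size $\tilde O(n)$ for Size over integer alphabets has query time $\Omega(\log n/\log\log n)$.*

#### 1.1.2 Other Queries and Other Compressors

**Theorem 3 (Select and Report).** *After $O(n\log^{2+\epsilon}n)$ preprocessing, Select takes $O(\log n/\log\log n)$ time and Report takes $O(1+z)$ time.*

**Corollary 4.** *The most and least compressible substrings of a given length, and the most compressible rotation of $T$, can be found in $O(n\log^{2+\epsilon}n)$ time.*

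**Theorem 5 (Sliding window).** *The LZ77 size of an initially empty string can be maintained online under appending a letter and deleting the first letter in $O(\log^5 n)$ amortized time, where $n$ is the maximum length of the string.*

In the Set Disjointness problem, sets of total size $N$ are preprocessed, and a query asks whether two of them intersect. We use the conjecture that $\tilde O(1)$ query time requires $N^{2-o(1)}$ space; see [13].

**Theorem 6 (Other compressors).** *Under this conjecture, no structure of size $\tilde O(n)$ returns any one of the following for a query substring in $\tilde O(1)$ time:*

1. *its number of LZ78 phrases;*
2. *the number of runs in its BWT;*
3. *its substring complexity $\delta$;*
4. *its LZ77 size when phrases may also be copied from a second query substring.*

## 2 Preliminaries

Let $T=T[1,n]$ be a string over an integer alphabet of size $n^{O(1)}$. We use the word RAM with $\Theta(\log n)$-bit words. An occurrence is identified with its starting position. We write $\mathrm{lce}(j,i)$ for the length of the longest common prefix of $T[j,n]$ and $T[i,n]$.

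**Sources and matches.** For $k\ge1$, a *source* of $T[i,i+k-1]$ is an occurrence $j$ of this string. We require $j<i$ in the *overlapping* variants and $j\le i-k$ in the *non-overlapping* variants. Let $\mathrm{prev}(i,k)$ be the largest source. It is $0$ if there is none or if $i+k-1>n$, and we set $\mathrm{prev}(i,0)=i$. This value is non-increasing in $k$. For $l\le i$, the *match length* is
$$\lambda_l(i)=\max\{k\ge0:\mathrm{prev}(i,k)\ge l\}.$$
It is non-increasing in $l$.

**Parsings.** In the parsing of $T[l,n]$, a phrase starting at $i$ has length $\max(1,\lambda_l(i))$. In the variants with a trailing letter, its length is $\lambda_l(i)+1$. The last phrase is cut at the end of the string. Let $\mathrm{next}_l(i)\le n+1$ be the position following such a phrase, and let
$$P_l=\{l,\ \mathrm{next}_l(l),\ \mathrm{next}_l(\mathrm{next}_l(l)),\ \ldots\}\cap[l,n]$$
be the set of phrase starts.

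Inside $T[l,r]$, the match length at $i$ is $\min(\lambda_l(i),r-i+1)$. Thus the parsing of $T[l,r]$ is that of $T[l,n]$ cut after position $r$, and
$$\mathrm{Size}(l,r)=|P_l\cap[l,r]|.\tag{1}$$

**Cubic runs.** A *cubic run* of period $p$ is an interval $R=[s,e]$ such that $T[s,e]$ has shortest period $p$, $|R|\ge3p$, and neither end can be extended with period $p$. Two cubic runs of period $p$ are *conjugate* if their first $p$ letters are rotations of each other. We use the following standard facts (see [10]), where $X$ has shortest period $p\le|X|/3$.

- **(R1)** Each occurrence of $X$ lies in a unique cubic run of period $p$. Distinct cubic runs of period $p$ share fewer than $p$ positions. In particular, every occurrence of $X$ in the earlier run starts before the later run does.
- **(R2)** Within a cubic run of period $p$, two fragments of the same length, at least $p$, are equal exactly when their starts are congruent modulo $p$.
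- **(R3)** If a cubic run of period $p$ contains $X$, then so does every conjugate run of length at least $|X|+p$.

A *slot* is a pair $(x,R)$ where $R$ is a cubic run and $x\in R$. The next bound is also standard.

**Lemma 7.** *There are $O(n\log n)$ slots.*

**Finding matches.** The suffix array interval of a substring can be found in $O(1)$ time after linear preprocessing [5]. The largest entry not exceeding a given value in an interval of the suffix array can be found in $O(\log\log n)$ time after $O(n\sqrt{\log n})$ preprocessing [12]. These two queries give $\mathrm{prev}(i,k)$, and binary search on $k$ gives the following.

**Lemma 8.** *After $O(n\sqrt{\log n})$ preprocessing, $\lambda_l(i)$ and $\mathrm{prev}(i,\lambda_l(i))$ can be computed in $O(\log n\log\log n)$ time.*

**Top trees.** Consider a tree with at most two *exposed* vertices. A vertex of a connected subgraph is a *boundary vertex* if it is exposed or is incident to an edge outside the subgraph. A *cluster* is a connected subgraph with at least one edge and at most two boundary vertices. If it has two, the path between them is its *cluster path*.

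A *top tree* is a binary hierarchy of clusters. Its leaves are the edges, its root is the whole tree, and each internal cluster is the union of two children that share one vertex.

**Theorem 9 ([1]).** *Top trees of height $O(\log n)$ can be maintained for an $n$-vertex forest under linking two trees, cutting an edge, and exposing one or two vertices of a tree, which returns its root cluster. Each operation takes $O(\log n)$ time. It removes $O(\log n)$ clusters top-down, creates $O(\log n)$ clusters bottom-up, and leaves all other clusters unchanged.*

## 3 Suffix Parse Grammar

### 3.1 Phrases of All Suffixes

By (1), it suffices to store $P_1,\ldots,P_n$ with support for rank queries. These sets can have quadratic total size, so we look at what they share.

**Definition 10.** Let $\Phi=\{(i,\lambda_l(i)):1\le l\le n,\ i\in P_l\}$. An index $l$ is a *witness* of $(i,k)\in\Phi$ if $i\in P_l$ and $\lambda_l(i)=k$.

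For example, without trailing letters, the first three suffixes of $T=\texttt{abaabab}$ contribute the following pairs.

| $l$ | Parsing | Pairs |
|---|---|---|
| 1 | a · b · a · aba · b | (1,0), (2,0), (3,1), (4,3), (7,1) |
| 2 | b · a · a · ba · b | (2,0), (3,0), (4,1), (5,2), (7,1) |
| 3 | a · a · b · ab | (3,0), (4,1), (5,0), (6,2) |

**Theorem 11.** *In all four variants, $|\Phi|=O(n\log n)$.*

At most $n$ pairs have $k=0$, so we only count those with $k\ge1$. Call positions $j<i$ *close* if $h=\mathrm{lce}(j,i)\ge1$ and $T[j,j+h-1]$ has at most two occurrences strictly between $j$ and $i$. The following is a small extension of the bound used in [8, 17].

**Lemma 12.** *There are $O(n\log n)$ close pairs of positions.*

This proves Theorem 11 for the overlapping variants. Take $(i,k)\in\Phi$ and let $j=\mathrm{prev}(i,k)$. Maximality of $k$ gives $\mathrm{lce}(j,i)=k$, and maximality of $j$ leaves no occurrence between $j$ and $i$. Hence $(j,i)$ is close, and it determines $(i,k)$. Section 4 treats the non-overlapping variants.

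### 3.2 A Lazy Forest

We maintain a forest on the vertices $1,\ldots,n+1$, initially with no edges. Each vertex has at most one outgoing edge, which leads to a larger vertex. The root of a tree is therefore its largest vertex. An edge leaving $i$ has a label $(i,k,j)$ with $j=\mathrm{prev}(i,k)$, and we keep the edges in lists indexed by $j$.

For $l=1,\ldots,n$, *stage $l$* does the following:

1. Cut every edge whose label has $j=l-1$.
2. While the root $i$ of the tree containing $l$ is at most $n$, compute $k=\lambda_l(i)$ and link $i$ to $\mathrm{next}_l(i)$ with the label $(i,k,\mathrm{prev}(i,k))$.

A vertex that loses its edge receives a new one only when a later parsing reaches it.

**Lemma 13.** *After stage $l$, the path from $l$ to $n+1$ has vertex set $P_l\cup\{n+1\}$, and each of its labels $(i,k,j)$ has $k=\lambda_l(i)$. All stages together perform at most $|\Phi|$ links and $|\Phi|$ cuts.*

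### 3.3 From Clusters to Rules

Our grammar has edge labels as terminals. Each nonterminal has one rule $A\to BC$, where $B$ and $C$ are earlier symbols. The *height* of a symbol is the height of its derivation tree.

**Theorem 14 (Suffix Parse Grammar).** *In $O(n\log^2 n\log\log n)$ time, one can build a grammar with $O(n\log^2 n)$ symbols that contains symbols $Z_1,\ldots,Z_n$ of height $O(\log n)$, where $Z_l$ generates the labels of the phrases of $T[l,n]$ in order.*

*Proof.* Store the lazy forest in top trees. Each cluster records its largest vertex, so one expose operation finds the root of a tree. An isolated vertex is its own root.

Each cluster with two boundary vertices also points to two symbols, which generate the labels of its cluster path in the two directions. For a single edge, both are its terminal. Now let a new cluster have boundary vertices $a,b$ and children sharing a vertex $v$.

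- If $a$ and $b$ lie in one child, they are its boundary vertices, and we reuse its symbols.
- Otherwise, the cluster path is the concatenation of the children's cluster paths at $v$, and we add one rule for each direction.

As in path copying [11], a symbol is never changed or deleted, even when its cluster is removed. After stage $l$, expose $l$ and $n+1$, and let $Z_l$ be the root cluster's symbol for the direction from $l$ to $n+1$. It generates the required sequence by Lemma 13. Its height is at most that of the top tree.

By Theorem 11 and Lemma 13, there are $O(n\log n)$ top tree operations and $O(n\log n)$ calls to Lemma 8. Each operation adds $O(\log n)$ symbols, and both bounds follow. ∎

### 3.4 Optimal Algorithm for Phrase Counting

*Proof of Theorem 1.* Keep only the symbols reachable from some $Z_l$. Each generates labels in increasing order of phrase start. For each symbol, store the number of labels and the first phrase start.

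By (1), we must count the labels of $Z_l$ that start at or before $r$. We descend from $Z_l$. At a rule $A\to BC$, if the first start of $C$ is at most $r$, we add the count of $B$ and move to $C$. Otherwise we move to $B$. On reaching a terminal we add one. This gives the second trade-off.

For the first, we flatten the grammar as in [4]. Let $h=\lceil\epsilon\log\log n\rceil$. Expand each nonterminal for $h$ levels, stopping at terminals, to obtain a list of $O(\log^\epsilon n)$ symbols. Store their first starts and the prefix sums of their counts in fusion trees. For sets of this size, fusion trees have linear construction time and constant query time [19].

One constant-time step now either reaches a terminal or lowers the height by at least $h$. A query takes $O(\log n/\log\log n)$ steps, and the lists take $O(n\log^{2+\epsilon}n)$ time and space. ∎

**Remark.** The counts may be replaced by any $O(\log n)$-bit costs computable in constant time from the labels. This gives the exact number of bits in an encoding of $T[l,r]$ by lengths and distances to nearest sources, for example with Elias codes. The truncated last phrase needs one extra $\mathrm{prev}$ query.

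For the lower bound we use dominance counting.

**Lemma 15.** *For every permutation $\pi$ of $[1,m]$ there is a text of length $5m$ such that, for all $x,y\in[1,m]$, one Size query determines $|\{t\le y:\pi(t)\ge x\}|$.*

Dominance counting for $m$ points on an $m\times m$ grid requires $\Omega(\log m/\log\log m)$ probes with $\tilde O(m)$ cells of $O(\log m)$ bits [18]. Breaking ties and storing two rank tables reduces it to the case of a permutation. Theorem 2 follows.

Lemmas 7, 12, 13 and 15 are proved in Appendix B.

## 4 On Non-Overlapping Phrases

We now prove Theorem 11 for the non-overlapping variants. The restriction to $i\in P_l$ is essential here. For $T=\texttt a^n$ we have $\lambda_l(i)=\min(i-l,n-i+1)$, which gives $\Theta(n^2)$ pairs over all $l$ and $i$. We use the restriction through the following property:

$$\text{if } i<i' \text{ both lie in } P_l,\text{ then } i'\ge i+\lambda_l(i).\tag{2}$$

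### 4.1 Problem Decomposition

For each $(i,k)\in\Phi$ with $k\ge1$, fix one witness $l$. Write $j=\mathrm{prev}(i,k)\ge l$ and $X=T[i,i+k-1]$. Every occurrence of $X$ strictly between $j$ and $i$ lies in the open interval $(i-k,i)$.

**Definition 16.** The pair $(i,k)$ is *crowded* if $X$ has at least three occurrences in $(i-k,i)$.

**Lemma 17.** *Only $O(n\log n)$ pairs are not crowded.*

For a crowded pair, $X$ has four occurrences in $(i-k,i]$, so its shortest period $p$ satisfies $p<k/3$. Let $R=[s,e]$ and $R'=[s',e']$ be the cubic runs of period $p$ containing the occurrences at $j$ and at $i$, respectively. We distinguish the cases $R=R'$ and $R\ne R'$.

### 4.2 Copying Within One Run

When $R=R'$, the match is limited either by an end of the run or by $l$. In the first case, a slot determines it. In the second, it increases the distance from $l$ by a constant factor.

**Lemma 18.** *There are $O(n\log n)$ crowded pairs with $R=R'$.*

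### 4.3 Copying Between Two Runs

Suppose $R\ne R'$, and let $i_0$ be the first occurrence of $X$ after $j$.

**Lemma 19.** *The run $R$ ends before $i$. The occurrence $i_0$ lies in $R'$, and $i_0<s'+p$ and $i_0\le i<i_0+k$. Every run conjugate to $R$ that starts strictly between $s$ and $s'$ has length less than $k+p$.*

If the match ends at $e'$, the slot $(i,R')$ determines it. Otherwise, its source is nearly all of the part of $R$ that the parsing can see.

**Lemma 20.** *If $i+k-1<e'$, then $j+k-1=e$ and $j<\max(l,s)+p$.*

We count these remaining pairs by comparing $k$ with the lengths of the two runs.

| Case | Condition | Bound |
|---|---|---|
| (a) | $\lvert R\rvert<k+3p$ | $6\lvert R\rvert$ pairs per run $R$ |
| (b) | $\lvert R\rvert\ge k+3p$ and $\lvert R'\rvert\ge k+2p$ | 2 pairs per slot $(l,R)$ |
| (c) | $\lvert R\rvert\ge k+3p$ and $\lvert R'\rvert<k+2p$ | 2 pairs per slot $(i,R')$ |

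**Lemma 21.** *The bounds in the table hold. Consequently, there are $O(n\log n)$ crowded pairs with $R\ne R'$.*

Lemmas 17–21 are proved in Appendix B.

### 4.4 Conclusion

Lemmas 17, 18 and 21 complete the proof of Theorem 11, and hence of Theorem 1 in all four variants. The bound of Theorem 11 is tight for the non-overlapping variant without trailing letters. On $\texttt a^n$, the set $\Phi$ contains $(l+2^t,2^t)$ whenever $l+2^{t+1}\le n+1$.

Whether Size can be answered in polylogarithmic time with $O(n)$ words remains open.

## References

1. S. Alstrup, J. Holm, K. de Lichtenberg, M. Thorup. Maintaining information in fully dynamic trees with top trees. *ACM Trans. Algorithms*, 2005.
2. M. Babenko, P. Gawrychowski, T. Kociumaka, T. Starikovskaya. Wavelet trees meet suffix trees. *SODA*, 2015.
3. H. Bannai, P. Charalampopoulos, J. Radoszewski. Maintaining the size of LZ77 on semi-dynamic strings. *CPM*, 2024.
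4. D. Belazzougui, P. H. Cording, S. J. Puglisi, Y. Tabei. Access, rank, and select in grammar-compressed strings. *ESA*, 2015.
5. D. Belazzougui, D. Kosolobov, S. J. Puglisi, R. Raman. Weighted ancestors in suffix trees revisited. *CPM*, 2021.
6. I. Boneh, S. Golan, M. Kraus. The complexity of dynamic LZ77 is $\tilde\Theta(n^{2/3})$. arXiv:2502.12000.
7. P. Charalampopoulos, T. Kociumaka, M. Mohamed, J. Radoszewski, W. Rytter, T. Waleń. Internal dictionary matching. *Algorithmica*, 2021.
8. J. Chen, J. Dai, Q. Mang, Q. Shi, T. Xu. Nearly optimal internal dictionary matching. *ESA*, 2026. arXiv:2312.11873.
9. G. Cormode, S. Muthukrishnan. Substring compression problems. *SODA*, 2005.
10. M. Crochemore, C. Hancart, T. Lecroq. *Algorithms on Strings*. Cambridge University Press, 2007.
11. J. R. Driscoll, N. Sarnak, D. D. Sleator, R. E. Tarjan. Making data structures persistent. *STOC*, 1986.
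12. Y. Gao, M. He, Y. Nekrich. Fast preprocessing for optimal orthogonal range reporting and range successor with applications to text indexing. *ESA*, 2020.
13. I. Goldstein, T. Kopelowitz, M. Lewenstein, E. Porat. Conditional lower bounds for space/time tradeoffs. *WADS*, 2017.
14. O. Keller, T. Kopelowitz, S. Landau Feibish, M. Lewenstein. Generalized substring compression. *Theoret. Comput. Sci.*, 2014.
15. T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Internal pattern matching queries in a text and applications. *SODA*, 2015. Full version: arXiv:1311.6235.
16. D. Köppl. Non-overlapping LZ77 factorization and LZ78 substring compression queries with suffix trees. *Algorithms*, 2021.
17. D. Kosolobov. Closed repeats. arXiv preprint, 2024.
18. M. Pătraşcu. Lower bounds for 2-dimensional range counting. *STOC*, 2007.
19. M. Pătraşcu, M. Thorup. Dynamic integer sets with optimal rank, select, and predecessor search. *FOCS*, 2014.
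20. J. Ziv, A. Lempel. A universal algorithm for sequential data compression. *IEEE Trans. Inform. Theory*, 1977.

## A More Applications

### A.1 Select and Report

*Proof of Theorem 3.* For Select, descend from $Z_l$ through the flattened grammar, searching the prefix sums of the counts. Cut the resulting phrase after position $r$. Its stored source remains valid.

For Report, a left-to-right traversal of the derivation tree of $Z_l$ lists the labels starting in $[l,r]$ in $O(\log n+z)$ time. We also store the first $\lceil\log n\rceil$ labels of every $Z_l$ explicitly and scan them first. The traversal is needed only if all of them start in $[l,r]$, and then $z\ge\log n$. ∎

### A.2 Compressible Substrings and Rotations

*Proof of Corollary 4.* For length $\ell$, query $\mathrm{Size}(l,l+\ell-1)$ for every valid $l$. The rotations of $T$ are the length-$n$ substrings of $TT$. ∎

### A.3 Sliding Windows

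*Proof of Theorem 5.* Let $T$, of length $N$, consist of all letters that will be appended. The current string is $T[l,r]$, and only $T[1,r]$ is known.

**Matches.** Give names to all fragments whose length is a power of two, so that equal fragments have equal names. Each name is obtained by looking up the names of the two halves in a balanced search tree. This costs $O(\log^2 N)$ per letter and lets us compare two reversed fragments lexicographically in $O(\log N)$ time.

For each completed dyadic block of positions, keep its positions $y$ sorted by the reversal of $T[1,y]$. Merging these lists costs $O(\log^2 N)$ amortized time per letter. Binary search decides in $O(\log^2 N)$ time whether a given fragment has an occurrence ending in a given block.

For $i+k-1\le r$, finding $\mathrm{prev}(i,k)$ means finding the last occurrence that ends at or before $i+k-2$, or at or before $i-1$ without overlaps. This takes $O(\log N)$ block tests. Binary search on $k$ then finds the match length at $i$ within $T[l,r]$ in $O(\log^4 N)$ time.

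**Updates.** Maintain the lazy forest on the vertices up to $r+1$, with each cluster storing the length of its cluster path. When $T[l]$ is deleted, cut the edges with $j=l$. After every update, run step 2 of Section 3.2 until the root is $r+1$ or the match at the root reaches position $r$. The answer is the distance from $l$ to the root, plus one in the latter case.

An inserted label $(i,k,j)$ has $i+k\le r$. Later letters cannot extend its match, so $(i,k)$ belongs to $\Phi$ for the final text. The proof of Lemma 13 applies and gives $O(N\log N)$ links and cuts. Each update makes at most one match computation that does not lead to a link. The total time is $O(N\log^5 N)$.

Finally, whenever more than half of the stored letters have been deleted, restart by appending the remaining letters to an empty structure. The deletions pay for this, and $N=O(n)$ between restarts. ∎

### A.4 Other Compressors

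We prove Theorem 6. Let $S_1,\ldots,S_m\subseteq[1,u]$ be nonempty sets of total size $N$. Write each set as a list of its elements and form the sequence
$$S_mS_m\cdots S_2S_2\,S_1S_1\ \big|\ S_1S_1\,S_2S_2\cdots S_mS_m.$$
In each half, call the copy of a set nearer the midpoint *inner* and the other copy *outer*. We obtain a text by replacing each entry with a gadget.

The query substring $X_{x,y}$ begins with the inner copy of $S_x$ on the left and ends with the inner copy of $S_y$ on the right. We denote its number of gadgets by $g$, which is available from prefix sums. Every $\#$ below is a fresh letter.

**LZ78.** Each LZ78 phrase is the shortest prefix of the remaining string that is not an earlier phrase, except possibly the last. Replace the $t$-th entry equal to $e$ by $a_{e,t}\,a_{e,t+1}\,\#$.

**Lemma 22.** *$X_{x,y}$ has $(5g+|S_x\triangle S_y|)/2$ LZ78 phrases.*

**BWT.** The BWT of $X$ lists the letters that cyclically precede the sorted suffixes of $X$ followed by a unique smallest sentinel. Its runs are its maximal blocks of equal letters.

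For this reduction, insert an outer copy of $[1,u]$ on each side of the midpoint. Replace an entry $e$ by $c\,e\,t\,t'$. The *colour* $c$ is $\texttt I$ for inner entries and $\texttt O$ for outer ones. The *tag* $t$ and the letter $t'$ are fresh.

In the alphabet order, the elements $1,\ldots,u$ are consecutive, and each $t'$ directly follows its tag. The tags of the left half come first, by increasing distance from the midpoint. Those of the right half follow, by decreasing distance.

**Lemma 23.** *The BWT of $X_{x,y}$ has $4g-2u+2+|S_x\triangle S_y|$ runs.*

We may assume $u\le N$, so both texts have length $O(N)$. Since $|S_x\triangle S_y|$ and the set sizes determine $|S_x\cap S_y|$, parts 1 and 2 follow.

**Substring complexity.** Let $d_k(X)$ count the distinct length-$k$ substrings of $X$, and let $\delta(X)=\max_k d_k(X)/k$. Put $K=2u+1$. For $1\le\theta\le K$, define the gadgets
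$$G^-_\theta=a\,0^{\theta-1}b\,0^K,\qquad G^+_\theta=a\,0^Kb\,0^Ka\,0^{\theta-1}b\,0^K,$$
where every use has its own fresh letters $a,b$.

With $v=u+e$, replace an inner entry $e$ by $G^+_{v-1}G^-_vG^-_vG^+_{v+1}$. For an outer entry, reverse the four signs. Place $G^+_1$ at the midpoint and $0^K$ at the start of the text. The substring $X_{x,y}$ now also includes the $K$ zeros before its first gadget.

**Lemma 24.** *$\delta(X_{x,y})\ge 2g+1+1/u$ if and only if $S_x\cap S_y\ne\emptyset$.*

This text has length $O(Nu)$, so we first shrink the universe. Let $q=\lceil N^{1/3}\rceil$, and tabulate all queries involving a set larger than $q$ in $O(N^2/q)$ space.

A random map into $[1,2q^2]$ keeps two disjoint sets of size at most $q$ disjoint with probability at least $1/2$. By a union bound, there are $O(\log N)$ maps such that every such pair stays disjoint under at least one. Build a text for each map. The assumed structure then solves Set Disjointness in $\tilde O(N^{5/3})$ space and $\tilde O(1)$ time, which proves part 3.

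**A second substring.** Represent $S_x$ by the concatenation of the blocks $a_eb_e\#$ for $e\in S_x$, and concatenate these representations. For $x\ne y$, parse the representation of $S_y$ with that of $S_x$ available for copying. A block takes three phrases if $e\notin S_x$ and fewer otherwise. The total is $3|S_y|$ exactly when the sets are disjoint, which proves part 4.

## B Omitted Proofs

**Proof of Lemma 7.** By the periodicity lemma, distinct cubic runs with periods $p$ and $q$ share fewer than $p+q$ positions. Fix a position $x$ and a real $P\ge1$, and consider the cubic runs containing $x$ with periods in $[P,5P/4)$. They have length at least $3P$ and pairwise overlaps below $5P/2$.

Hence none contains another, and their starts differ by more than $P/2$. All but the first start after $x-5P/2$, so there are at most six. Since $O(\log n)$ such ranges cover all periods, each position lies in $O(\log n)$ cubic runs. ∎

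**Proof of Lemma 12.** Take the suffix tree of $T$ with a sentinel. At each internal node, call one child with the most leaves heavy and the others light.

Let $(j,i)$ be close, and let $v$ be the lowest common ancestor of these two leaves. The leaves below $v$ are the occurrences of their common prefix. Thus $j$ and $i$ are at most three places apart in the list of these leaves sorted by position. At least one of them lies below a light child of $v$. Charge the pair to that leaf together with $v$.

Each combination receives at most six charges, and each leaf lies below at most $\log_2(n+1)$ light edges. ∎

**Proof of Lemma 13.** Suppose that the label $(i,k,j)$ is inserted at stage $l'$. Then $j\ge l'$, and the edge is cut at the start of stage $j+1$, if that stage exists. For $l'\le l\le j$, we have $\lambda_l(i)\ge k$ because $\mathrm{prev}(i,k)=j$, and $\lambda_l(i)\le\lambda_{l'}(i)=k$ by monotonicity.

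So after step 1 of stage $l$, every edge has the correct label and leads from some $i$ to $\mathrm{next}_l(i)$. The path from $l$ therefore follows $P_l$, and step 2 extends it to $n+1$. Each link joins different trees, because its target exceeds the largest vertex of the current tree.

Every inserted pair $(i,k)$ lies in $\Phi$. Once it is cut, we have $l>\mathrm{prev}(i,k)$, so it is never inserted again. ∎

**Proof of Lemma 15.** Let
$$T=a_1b_1\cdots a_mb_m\ \ a_{\pi(1)}b_{\pi(1)}\#_1\cdots a_{\pi(m)}b_{\pi(m)}\#_m,$$
and parse $T[2x-1,\,2m+3y]$. Its first $2(m-x+1)$ letters are distinct and form one phrase each.

A later block with $\pi(t)<x$ consists of three new letters and takes three phrases. A block with $\pi(t)\ge x$ begins with a match of length exactly two. It takes $3-c$ phrases, where $c=2$ with trailing letters and $c=1$ without. The size is
$$2(m-x+1)+3y-c\,|\{t\le y:\pi(t)\ge x\}|.\qquad∎$$

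**Proof of Lemma 17.** Maximality of $k$ gives $k=\min(\mathrm{lce}(j,i),i-j)$, so $(j,i)$ determines $(i,k)$. Every occurrence of the common prefix of $T[j,n]$ and $T[i,n]$ is an occurrence of $X$. At most two lie strictly between $j$ and $i$, so $(j,i)$ is close. Apply Lemma 12. ∎

**Proof of Lemma 18.** Let $j_0$ be the smallest position at least $\max(l,s)$ that is congruent to $i$ modulo $p$. By (R2), $j_0\le j$. Hence $k\le\min(e-i+1,\,i-j_0)$. The position $j_0\ge l$ is a source for a match of the latter length, so
$$k=\min(e-i+1,\ i-j_0).$$

If $l\le s$, the slot $(i,R)$ determines $k$. The same is true if $k=e-i+1$. These cases give at most two pairs per slot, and Lemma 7 applies.

Otherwise $j_0<l+p$ and $k=i-j_0>i-l-k/3$. Thus $k>\frac34(i-l)$. By (2), every later element of $P_l$ is at distance more than $\frac74(i-l)$ from $l$. As $i-l\ge1$, each $l$ is the witness of $O(\log n)$ such pairs. ∎

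**Proof of Lemma 19.** Distinct occurrences of $X$ are at least $p$ apart, so at most one lies in $(i-k,i-k+p)$. Since the pair is crowded, at least two lie in $[i-k+p,i)$. Each of these shares at least $p$ positions with the occurrence at $i$, and so lies in $R'$ by (R1). Therefore $s'\le i-2p$.

Consider any other cubic run of period $p$ containing an occurrence of $X$ that starts before $i$. By (R1), it starts before $R'$ and ends before $s'+p<i$. This applies to $R$. It also shows that every occurrence in $(i-k,i]$ lies in $R'$, because such an occurrence covers position $i$.

By the choice of $j$, we have $i_0\in(i-k,i]$, so this occurrence lies in $R'$. By (R1), $j<s'$. Hence $i_0$ is the first occurrence in $R'$, and (R2) gives $i_0<s'+p$.

Finally, a conjugate run of length at least $k+p$ contains $X$ by (R3). If it started between $s$ and $s'$, then (R1) would place that occurrence strictly between $j$ and $i_0$. This contradicts the definition of $i_0$. ∎

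**Proof of Lemma 20.** The string $X^+=T[i,i+k]$ lies in $R'$ and has period $p$. Since $R$ ends before $i$, any occurrence of $X^+$ inside $R$ is a non-overlapping source. By maximality of $k$, none starts at or after $l$.

If $j+k-1<e$, then $X^+$ occurs at $j$, a contradiction. So $j+k-1=e$. If $j-p\ge\max(l,s)$, then $X^+$ occurs inside $R$ at $j-p$, again a contradiction. ∎

**Proof of Lemma 21.** There is at most one pair per slot with $i+k-1=e'$. For the other pairs, Lemma 20 gives $k=e-j+1$, and so $|R|-k=j-s$.

*Case (a).* Given $R$, there are at most $3p$ choices of $j$. Each determines $k$, $X$ and $i_0$. By Lemma 19 and (R2), $i$ lies in $[i_0,i_0+k)$ and is congruent to $i_0$ modulo $p$. This leaves at most $\lceil k/p\rceil\le2|R|/p$ choices of $i$, for a total of $6|R|$.

*Case (b).* Here $j\ge s+3p$, so Lemma 20 forces $s<l\le j<l+p$. In particular, $(l,R)$ is a slot. Put $L=e-l+1$, so that $k\le L<k+p$.

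We have $|R'|\ge k+2p>L+p$. By Lemma 19, every conjugate run between $R$ and $R'$ is shorter than $k+p\le L+p$. Thus $R'$ is the first conjugate run after $R$ of length at least $L+p$, and the slot $(l,R)$ determines it.

By Lemma 19, all pairs assigned to this slot have $i\in P_l\cap[s',s'+p+L)$. Each has $k>(p+L)/2$, since $p+L<k+2p<2k$. By (2), there are at most two.

*Case (c).* Here $|R|\ge k+3p>|R'|+p$. By Lemma 19, every conjugate run between $R$ and $R'$ is shorter than $k+p\le|R'|+p$. Thus $R$ is the last conjugate run before $R'$ of length at least $|R'|+p$, and $R'$ determines it.

The last $p$ letters of $R$ occur in $R'$ at position $i+k-p$. By (R2), the slot $(i,R')$ therefore determines $k$ modulo $p$. Since $|R'|-2p<k\le|R'|$, at most two values of $k$ remain.

The sum of $|R|$ over all cubic runs is the number of slots, so Lemma 7 completes the proof. ∎

**Proof of Lemma 22.** Each fresh $\#$ ends a phrase, so every gadget begins a phrase. Consider $a_{e,t}\,a_{e,t+1}\,\#$, whose second letter has not appeared before.

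- If $a_{e,t}$ is not an earlier phrase, the gadget takes three phrases, and $a_{e,t+1}$ becomes one.
- Otherwise it takes the two phrases $a_{e,t}a_{e,t+1}$ and $\#$, and $a_{e,t+1}$ does not become a phrase.

The gadgets of $e$ in $X_{x,y}$ therefore cost $3,2,3,2,\ldots$ phrases. Their number is odd exactly when $e\in S_x\triangle S_y$. Summing over $e$ gives the formula. ∎

**Proof of Lemma 23.** The BWT has $4g+1$ letters, and we count the adjacent equal pairs. Only colours and elements occur more than once.

Elements precede the suffixes that start with tags. No two such suffixes are adjacent, because the suffix starting with $t'$ directly follows the one starting with $t$.

Colours precede the suffixes that start with elements. These suffixes are contiguous and are sorted by element and then by tag. For a fixed $e$, we first read its colours outward through the left half, where they alternate starting with $\texttt O$. We then read them inward through the right half, where they alternate and end with $\texttt O$.

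The outermost left colour is $\texttt I$ exactly when $e\in S_x$, and the outermost right colour is $\texttt I$ exactly when $e\in S_y$. These junctions give $u-|S_x\triangle S_y|$ equal pairs. The boundaries between consecutive elements give $u-1$ more. Subtracting both counts from $4g+1$ proves the formula. ∎

**Proof of Lemma 24.** Write $t_+=\max(t,0)$. We first show that
$$d_k(X_{x,y})\le1+\sum_{G^\pm_\theta}\bigl(2k\pm(k-\theta)_+\bigr),\tag{3}$$
with equality for $k\le K$. The sum ranges over the $g$ gadgets.

The first term accounts for $0^k$. For $G^-_\theta$, at most $k+\min(k,\theta)=2k-(k-\theta)_+$ fragments of length $k$ contain $a$ or $b$. For $G^+_\theta$, at most $2k$ contain the first $a$ or the first $b$, and at most $(k-\theta)_+$ contain both the second $a$ and the second $b$.

Any remaining fragment has exactly one nonzero letter, which is a second $a$ or a second $b$. It has at most $K$ zeros on either side of that letter, so it also occurs around the first copy and has already been counted. This proves (3). For $k\le K$, all the counted fragments exist, and none spans a separator $0^K$. They are distinct because the letters $a,b$ are fresh, so equality holds.

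Now
$$(k-v+1)_+-2(k-v)_++(k-v-1)_+$$
equals $1$ for $k=v$ and $0$ for all other integers $k$. Inner and outer copies cancel, and the central gadget contributes $(k-1)_+=k-1$ to the signed terms. The right side of (3) is therefore $(2g+1)k+h(k)$. Here $h(u+e)$ is the number of the two sets $S_x,S_y$ that contain $e$, and $h$ vanishes outside $[u+1,2u]$.

Hence $\delta(X_{x,y})=2g+1+\max_k h(k)/k$. The maximum is at least $2/(2u)$ if the sets intersect, and at most $1/(u+1)$ otherwise. ∎
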